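\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\SW}{P_{\rm SW}}
\newcommand{\SB}{P_{\rm SB}}

\begin{document}

\title{A direct proof that Swendsen-Wang is faster than single-bond dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof of Ullrich's theorem that, for the
random-cluster model on any graph, the Swendsen-Wang dynamics has at least
the spectral gap of the single-bond dynamics. The proof compares two entries
in a row of the Swendsen-Wang matrix and completes a square. It does not use
the joint Potts/random-cluster model.
\end{abstract}

\section{Introduction}

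The starting point of this note is Ullrich's article ``Swendsen-Wang is
faster than single-bond dynamics'' \cite{U}. Its main result
\cite[Theorem~5]{U} compares the spectral gaps of the Swendsen-Wang dynamics
and the lazy single-bond dynamics for the random-cluster model: for every
graph, every $p\in(0,1)$ and every $q\in\N$,
\[
\lambda(\SW)\;\ge\;\lambda(\SB).
\]
Ullrich lifts both chains to the joint model of Edwards and Sokal \cite{ES},
expresses them through commuting projections, and estimates operator norms;
see also \cite[Theorem~4.8]{U-diss}.

Shorter arguments have appeared since. Blanca, Caputo, Parisi, Sinclair and
Vigoda \cite[proof of Lemma~8.4]{BCPSV} write the two Dirichlet forms as
conditional variances under the joint measure and use that further
conditioning decreases the expected variance. Feng, Guo and Wang \cite{FGW},
working with the Ising model, split each chain into a pair of adjoint walks
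and apply the data processing inequality, which also handles entropy. A
general comparison of this type for data augmentation chains is due to Qin,
Ju and Wang \cite{QJW}. In these approaches the final inequality is quick,
but it rests on preparation. One introduces the joint measure, identifies
the Swendsen-Wang steps with its conditional distributions, and checks that
a one-edge update of the joint model projects to the single-bond dynamics.
That representation is also what rules out negative eigenvalues of $\SW$.

Here we prove the same inequality without any of this preparation (see
Theorem~\ref{th:main}). Besides reversibility, we use one fact about each
chain, and both are visible in the definitions. The single-bond dynamics
deletes a given edge with probability $(1-p)/(2\abs{E})$, and the
Swendsen-Wang dynamics satisfies
\[
\SW(A,B\setminus e)\;\ge\;\frac{1-p}{p}\,\SW(A,B)
\qquad\text{for } e\in B.
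\]
The rest is one chain of inequalities for an eigenfunction of $\SW$, in
which the sign of the eigenvalue plays no role. A few more lines of the same
kind cover the non-lazy single-bond dynamics, which the earlier proofs also
treat (see Remark~\ref{rem:nonlazy}).

The ingredients are familiar. The argument can be read as a path comparison
in the sense of Diaconis and Saloff-Coste \cite{DSC}, where the move
$B\to B\setminus e$ is replaced by two Swendsen-Wang steps
$B\to A\to B\setminus e$ and laziness pays for the length of the path. The
displayed inequality is the usual finite-energy bound for the random-cluster
measure (see \cite{G}), stated for a row of $\SW$. Entries of the
Swendsen-Wang matrix at neighboring Potts configurations were compared by
Ullrich \cite{U-HB} in his work on single-spin dynamics, with a loss
exponential in the maximum degree. The square we complete is the one that
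gives the variance of a two-point distribution, and in this respect
\cite{BCPSV} is the closest earlier proof. Our contribution is to apply it
directly to the rows of $\SW$.

\section{The model} \label{sec:model}

Throughout, $G=(V,E)$ is a finite graph with at least one edge, $p\in(0,1)$
and $q\in\N$. The \emph{random-cluster measure} on the subsets of $E$ is
\[
\mu(A)\;:=\;\frac1Z\left(\frac{p}{1-p}\right)^{\abs{A}}q^{c(A)},
\]
where $(V,A)$ has $c(A)$ connected components, isolated vertices included,
and $Z$ normalizes. For a coloring $\sigma\in\{1,\dots,q\}^V$ let
$E(\sigma)$ be the set of edges whose endpoints have equal colors. We drop
the braces in $A\cup\{e\}$ and $A\setminus\{e\}$. A real function $f$ on the
subsets of $E$ is called \emph{normalized} if $\sum_A\mu(A)f(A)=0$ and
$\sum_A\mu(A)f(A)^2=1$.

\section{Spectral gap} \label{sec:gap}

Let $P$ be an irreducible transition matrix that is reversible with respect
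to $\mu$, i.e., $\mu(A)P(A,B)$ is symmetric in $A$ and $B$. Its
\emph{spectral gap} is
\[
\lambda(P)\;:=\;\min\bigl\{1-\abs{\xi}:\
\xi\ne1 \text{ is an eigenvalue of } P\bigr\}.
\]
We recall two standard consequences of the spectral theorem; see
\cite[Chapters~12 and~13]{LPW}. Every eigenvalue $\xi\ne1$ is real and has a
normalized eigenfunction. Moreover, every normalized $f$ satisfies
\begin{equation} \label{eq:var}
\lambda(P)\;\le\;\sum_{\{A,B\}}\mu(A)P(A,B)\,\bigl(f(A)-f(B)\bigr)^2,
\end{equation}
where the sum runs over unordered pairs.

\section{The algorithms} \label{sec:alg}

From the state $A$, the \emph{Swendsen-Wang dynamics} \cite{SW} colors the
components of $(V,A)$ uniformly and independently, which yields a coloring
$\sigma$. It then keeps each edge of $E(\sigma)$ independently with
probability $p$, and the kept edges form the new state. Thus
\begin{equation} \label{eq:SW}
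\SW(A,B)\;=\;q^{-c(A)}\left(\frac{p}{1-p}\right)^{\abs{B}}
\sum_{\sigma:\;A\cup B\subseteq E(\sigma)}(1-p)^{\abs{E(\sigma)}}.
\end{equation}
Multiplying by $\mu(A)$ gives a symmetric expression, so $\SW$ is
reversible. All entries are positive, since a constant coloring always
occurs in the sum.

The (lazy) \emph{single-bond dynamics} $\SB$ stays at $A$ with probability
$\frac12$. Otherwise it picks $e\in E$ uniformly and moves to $A\cup e$ or
$A\setminus e$. The probability of $A\cup e$ is $p$ if the endpoints of $e$
are connected in $(V,A)$, and $p/q$ if they are not. Hence its only moves
between distinct states are, for $e\in B$,
\[
\SB(B,B\setminus e)\;=\;\frac{1-p}{2\abs{E}}
\qquad\text{and}\qquad
\SB(B\setminus e,B)\;=\;\frac{p\,q^{c(B)-c(B\setminus e)}}{2\abs{E}}.
\]
The ratio of these numbers is $\mu(B\setminus e)/\mu(B)$, so $\SB$ is
reversible, and it is clearly irreducible. For this chain \eqref{eq:var}
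says that every normalized $f$ satisfies
\begin{equation} \label{eq:SB}
2\lambda(\SB)\;\le\;\frac1{\abs{E}}\sum_{e\in E}D_e(f),
\end{equation}
where
\[
D_e(f)\;:=\;(1-p)\sum_{B\ni e}\mu(B)\,\bigl(f(B)-f(B\setminus e)\bigr)^2.
\]

\section{Main result} \label{sec:main}

\begin{theorem}[Ullrich \cite{U}] \label{th:main}
For every graph $G$, every $p\in(0,1)$ and every $q\in\N$,
\[
\lambda(\SW)\;\ge\;\lambda(\SB).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{th:main}}

Put $t:=(1-p)/p$. We begin with the inequality announced in the
introduction.

\begin{lemma} \label{lemma:delete}
If $A,B\subseteq E$ and $e\in B$, then
$\SW(A,B\setminus e)\ge t\,\SW(A,B)$.
\end{lemma}

\begin{proof}
Replacing $B$ by $B\setminus e$ in \eqref{eq:SW} multiplies the prefactor by
$t$ and can only add terms to the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $P=\SW$, let $Pf=\xi f$ with $\xi\ne1$ and $f$ normalized, and fix
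$e\in E$. For real $x$ and $y$ we have
\begin{equation} \label{eq:square}
x^2+t\,y^2\;=\;(1-p)(x-y)^2+p\,(x+ty)^2\;\ge\;(1-p)(x-y)^2.
\end{equation}
With $g_A(B):=f(B)-\xi f(A)$ we obtain
\begin{align*}
1-\xi^2
\;&=\;\sum_{A}\sum_{B}\mu(A)P(A,B)\;g_A(B)^2\\
&\ge\;\sum_{A}\sum_{B\ni e}\mu(A)P(A,B)\,
   \bigl[\,g_A(B)^2+t\,g_A(B\setminus e)^2\,\bigr]\\
&\ge\;(1-p)\sum_{B\ni e}\sum_{A}\mu(A)P(A,B)\,
   \bigl(f(B)-f(B\setminus e)\bigr)^2
\;=\;D_e(f).
\end{align*}
For the first line, expand the square and use $\mu P=\mu$ and $Pf=\xi f$ to
get $1-2\xi^2+\xi^2$. The second line pairs each $B\ni e$ with
$B\setminus e$ and applies Lemma~\ref{lemma:delete}. The third is
\eqref{eq:square}, followed by $\mu P=\mu$. Averaging over $e$ and using
\eqref{eq:SB} gives
\[
2\lambda(\SB)\;\le\;1-\xi^2\;\le\;2\bigl(1-\abs{\xi}\bigr).
\]
This holds for every eigenvalue $\xi\neq1$ of $\SW$, which is the claim.
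\end{proof}

\begin{remark} \label{rem:nonlazy}
Ullrich notes in \cite[Remark~10]{U} that the inequality also holds for the
non-lazy chain $2\SB-I$. Theorem~\ref{th:main} does not need this, but it
follows by pairing in both arguments of $Q(A,B):=\mu(A)\SW(A,B)$.

Take $\xi$, $f$ and $e$ as above, and let $A,B\ni e$. Since $e\in A$, no
terms are added in the proof of Lemma~\ref{lemma:delete}, so equality holds
there. Using the symmetry of $Q$ and the lemma once more, we get
\[
Q(A,B\setminus e)=Q(A\setminus e,B)=t\,Q(A,B),\qquad
Q(A\setminus e,B\setminus e)\ge t^2\,Q(A,B).
\]
In particular $\sum_{B\ni e}Q(A,B)=\mu(A)/(1+t)=p\,\mu(A)$. Let $X_A$ be
$f(A)$ with probability $p$ and $f(A\setminus e)$ otherwise, so that its
variance is $v(A):=p(1-p)\bigl(f(A)-f(A\setminus e)\bigr)^2$. Let
$(Y_A)_{A\ni e}$ be an independent copy of this family, and choose $s=\pm1$
with $s\xi=\abs{\xi}$. Grouping the terms in fours, we find
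\begin{align*}
2\bigl(1-\abs{\xi}\bigr)
\;&=\;\sum_{A,B}Q(A,B)\bigl(f(B)-sf(A)\bigr)^2
\;\ge\;\sum_{A,B\ni e}\frac{Q(A,B)}{p^2}\;
   \mathbb{E}\bigl[(Y_B-sX_A)^2\bigr]\\
&\ge\;\sum_{A,B\ni e}\frac{Q(A,B)}{p^2}\,\bigl(v(A)+v(B)\bigr)
\;=\;\frac2p\sum_{A\ni e}\mu(A)\,v(A)\;=\;2D_e(f).
\end{align*}
By \eqref{eq:var}, the average of $D_e(f)$ over $e$ is at least
$\lambda(2\SB-I)$. Therefore $\lambda(\SW)\ge\lambda(2\SB-I)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCPSV}
A.~Blanca, P.~Caputo, D.~Parisi, A.~Sinclair and E.~Vigoda,
Entropy decay in the Swendsen-Wang dynamics on $\mathbb{Z}^d$,
\emph{Ann. Appl. Probab.} 32 (2022); arXiv:2007.06931.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste,
Comparison theorems for reversible Markov chains,
\emph{Ann. Appl. Probab.} 3 (1993), 696--730.

\bibitem{ES}
R.~G.~Edwards and A.~D.~Sokal,
Generalization of the Fortuin-Kasteleyn-Swendsen-Wang representation and
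Monte Carlo algorithm,
\emph{Phys. Rev. D} 38 (1988), 2009--2012.

\bibitem{FGW}
W.~Feng, H.~Guo and J.~Wang,
Swendsen-Wang dynamics for the ferromagnetic Ising model with external
fields,
\emph{Inform. and Comput.} 294 (2023); arXiv:2205.01985.

\bibitem{G}
G.~Grimmett, \emph{The Random-Cluster Model}, Springer, Berlin, 2006.

\bibitem{LPW}
D.~A.~Levin, Y.~Peres and E.~L.~Wilmer,
\emph{Markov Chains and Mixing Times},
American Mathematical Society, Providence, RI, 2009.

\bibitem{QJW}
Q.~Qin, N.~Ju and G.~Wang,
Spectral gap bounds for reversible hybrid Gibbs chains,
arXiv:2312.12782.

\bibitem{SW}
R.~H.~Swendsen and J.-S.~Wang,
Nonuniversal critical dynamics in Monte Carlo simulations,
\emph{Phys. Rev. Lett.} 58 (1987), 86--88.

\bibitem{U-HB}
M.~Ullrich,
Comparison of Swendsen-Wang and heat-bath dynamics,
\emph{Random Structures Algorithms} 42 (2013), 520--535.

\bibitem{U}
M.~Ullrich,
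Swendsen-Wang is faster than single-bond dynamics,
\emph{SIAM J. Discrete Math.} 28 (2014), 37--48; arXiv:1201.5793.

\bibitem{U-diss}
M.~Ullrich,
Rapid mixing of Swendsen-Wang dynamics in two dimensions,
\emph{Dissertationes Math.} 502 (2014); arXiv:1212.4908.

\end{thebibliography}

\end{document}
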